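\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Wolfenstein Parametrization with Optimal Unitarity}
\end{center}

\vspace{0.5cm}

\begin{abstract}
We determine how accurately a Wolfenstein parametrization of the Kobayashi-Maskawa (KM) matrix can respect unitarity if its elements are polynomials of degree $d$ in $\lambda$. The violation can be postponed to $O(\lambda^{4\lfloor d/2\rfloor})$ and no further, whereas truncating an exact parametrization gives $O(\lambda^{d+1})$. For even $d$, every optimal matrix has exactly orthogonal rows and columns. We present an explicit quartic one. Its only defect is a common normalization factor $1+\kappa\lambda^{8}$, and its off-diagonal asymmetry is exactly $Z=A^{2}\lambda^{6}(1-2\rho)/(1+\kappa\lambda^{8})$. For large even $d$ the violation can be reduced to $({\rm const}\cdot\lambda/d)^{2d}$, for any number of families and with the usual definitions of the parameters kept to any prescribed order. This rate is the best possible.
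\end{abstract}

\newpage

Quark mixing and $CP$ violation are encoded in the standard model by the unitary $3\times3$ KM matrix $V$ \cite{KM}. Two rephasing invariants probe its fine structure. They are the Jarlskog parameter \cite{J}
\begin{equation}
J={\rm Im}\left(V_{11}V_{33}V_{13}^{*}V_{31}^{*}\right)
\label{J}
\end{equation}
and the off-diagonal asymmetry \cite{Xing}
\begin{equation}
Z=|V_{12}|^{2}-|V_{21}|^{2}=|V_{23}|^{2}-|V_{32}|^{2}=|V_{31}|^{2}-|V_{13}|^{2}\;.
\label{Z}
\end{equation}
Both are below $10^{-4}$, so a parametrization must be unitary to high accuracy before it can describe them consistently.

The hierarchy of $V$ is best seen in Wolfenstein's expansion \cite{W}, whose familiar cubic form
\begin{equation}
V_{\rm W}=\begin{pmatrix}
1-\frac12\lambda^{2} & \lambda & A\lambda^{3}(\rho-i\eta)\\
-\lambda & 1-\frac12\lambda^{2} & A\lambda^{2}\\
A\lambda^{3}(1-\rho-i\eta) & -A\lambda^{2} & 1
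\end{pmatrix}
\label{VW}
\end{equation}
violates unitarity at $O(\lambda^{4})$. Xing \cite{Xing} used a quintic matrix to postpone the violation to $O(\lambda^{6})$,\footnote{The term $\frac12A\lambda^{5}(\rho+i\eta)$ of $V_{31}$, given in Ref.~\cite{BLO}, is absent from the preprint version of Ref.~\cite{Xing}. Without it the first and third rows fail to be orthogonal at $O(\lambda^{5})$.} and obtained $Z\approx A^{2}\lambda^{6}(1-2\rho)$ and $J\approx A^{2}\lambda^{6}\eta$. Exactly unitary versions were given by Kobayashi \cite{K} and by Buras, Lautenbacher and Ostermaier \cite{BLO}, and the latter is now standard \cite{PDG}. These involve square roots, and polynomials are recovered from them by truncation. Longer expansions of this kind can be found in Refs.~\cite{Charles,ACO}, and an extension to four families in Ref.~\cite{PKJ}. Truncation has two shortcomings: (a) a matrix of degree $d$ in general violates unitarity already at $O(\lambda^{d+1})$; and (b) its unitarity triangles do not close. The higher-order terms of a Wolfenstein matrix are, however, a matter of convention \cite{BLO,ACO}. It is thus natural to ask for their best choice.

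To make the question precise, fix real $A\neq0$, $\rho$ and $\eta$. We call a matrix $W(\lambda)=\sum_{j=0}^{d}W^{(j)}\lambda^{j}$ a \emph{Wolfenstein polynomial} if each off-diagonal element starts with the term shown in Eq.~(\ref{VW}), and if
\begin{equation}
W(0)=\one\;,\qquad W(-\lambda)=S\,W(\lambda)\,S\;,
\label{parity}
\end{equation}
with $S={\rm diag}(-1,1,1)$. The second condition says that corrections come in powers of $\lambda^{2}$, as they do in the matrices of Refs.~\cite{Xing,W,BLO}. Throughout, $\lambda$ is real unless stated otherwise. The \emph{order} of $W$ is the largest $n$ with $WW^{\dagger}=\one+O(\lambda^{n})$, or equivalently $W^{\dagger}W=\one+O(\lambda^{n})$. We shall prove three statements.

(A) \emph{For every $d\geq3$, the highest order of a Wolfenstein polynomial of degree at most $d$ is $4\lfloor d/2\rfloor$.}

(B) \emph{Every Wolfenstein polynomial of degree $d$ and order $2d$ satisfies}
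\begin{equation}
WW^{\dagger}=W^{\dagger}W=\left(1+\kappa\lambda^{2d}\right)\one\;,\qquad
\kappa\geq\left(\sin\frac{\pi}{2d}\right)^{2d}.
\label{B}
\end{equation}

(C) \emph{Let $U(\lambda)$ be any unitary $N\times N$ power series obeying Eq.~(\ref{parity}) for some diagonal sign matrix $S\neq\pm\one$, and let $\ell\geq2$. There is a constant $C$ such that, for every sufficiently large even $d$, some polynomial $W$ of degree $d$ obeys Eq.~(\ref{parity}) and}
\begin{equation}
W=e^{i\phi(\lambda)}U+O(\lambda^{\ell})\;,\qquad
WW^{\dagger}=\left[1+\left(C\lambda\sin\frac{\pi}{2d}\right)^{2d}\right]\one\;,
\label{C}
\end{equation}
\emph{where $e^{i\phi(\lambda)}$ is an unobservable overall phase.}

Thus $V_{\rm W}$ cannot be improved at its own degree, but all longer truncations are far from optimal. Degree four already allows order $8$, beyond the order $6$ of the quintic matrix of Ref.~\cite{Xing}. Degree six allows order $12$, against $7$ for the sextic matrix in Ref.~\cite{ACO}. The normalization in Eq.~(\ref{B}) is that of Butterworth's maximally flat filter \cite{Butter}, whose factorization we borrow below.

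We begin with the quartic matrix. Let $k$ be a real number, to be fixed shortly, and put
\begin{equation}
\begin{aligned}
\zeta&=A\left[2\eta-k+i(2\rho-1)\right], &\qquad g&=1+k+k^{2}-8A^{2}(2\eta-k)\;,\\
p&=A^{2}+\tfrac14(1+k-i)\;, & q&=|\zeta|^{2}+\tfrac14(1-ik)(1-ig)\;,\\
b&=\tfrac14(1+k+k^{2}+i)\;, & \Delta&=1+pq\lambda^{4}\;.
\end{aligned}
\label{defs}
\end{equation}
The new parametrization reads
\begin{equation}
\widehat W=\begin{pmatrix}
\widehat W_{11} & \lambda-(b-A\zeta)\lambda^{3} & A\lambda^{3}(\rho-i\eta)\\[2pt]
-\lambda+(b-A\zeta^{*})\lambda^{3} & \widehat W_{22} & A\lambda^{2}-p\zeta\lambda^{4}\\[2pt]
A\lambda^{3}(1-\rho-i\eta) & -A\lambda^{2}+p\zeta^{*}\lambda^{4} & \widehat W_{33}
\end{pmatrix},
\label{What}
\end{equation}
where
\begin{equation}
\begin{aligned}
\widehat W_{11}&=\Delta-\tfrac12(1-ik)\lambda^{2}+\tfrac i2q\lambda^{4}\;,\\
\widehat W_{22}&=\Delta-\tfrac12(1+i+ik)\lambda^{2}-\tfrac12(1-ig)p\lambda^{4}\;,\\
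\widehat W_{33}&=\Delta+\tfrac i2\lambda^{2}-\tfrac12(1-ik)p\lambda^{4}\;.
\end{aligned}
\label{diag}
\end{equation}
It has the following properties.

(1) For every real $k$ one has exactly
\begin{equation}
\widehat W\widehat W^{\dagger}=\widehat W^{\dagger}\widehat W=|\Delta|^{2}\,\one\;.
\label{exact}
\end{equation}
All six unitarity triangles therefore close, and $\widehat W/\Delta$ is a unitary matrix that is rational in all its parameters.

(2) For all $A\neq0$, $\rho$ and $\eta$, the quartic equation
\begin{equation}
16\,{\rm Re}(pq)=(1+k+4A^{2})\left(1-kg+4|\zeta|^{2}\right)-k-g=0
\label{keq}
\end{equation}
has a positive root $k$. With this choice $|\Delta|^{2}=1+\kappa\lambda^{8}$ and $\kappa=|pq|^{2}$, so $\widehat W$ has order $8$.

(3) Both $\widehat W_{13}$ and $\widehat W_{31}$ keep their leading-order form without any correction.

(4) No Wolfenstein polynomial of lower degree has $WW^{\dagger}$ proportional to $\one$.

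Property (3) is evident. To prove (1), we introduce
\begin{equation}
P=\begin{pmatrix}-\frac12(1+i+ik)&A\\-A&\frac i2\end{pmatrix},\quad
Q=\begin{pmatrix}-\frac12(1-ik)&\zeta\\-\zeta^{*}&-\frac12(1-ig)\end{pmatrix},\quad
M=\begin{pmatrix}P&-\one/\lambda\\ \one/\lambda&Q\end{pmatrix}.
\end{equation}
Let $E$ be the $4\times4$ unit matrix with its second column deleted. Then $M+M^{\dagger}=-EE^{\dagger}$. As in the theory of resonance scattering \cite{MW}, this makes $\Sigma=\one+E^{\dagger}M^{-1}E$ unitary:
\begin{equation}
\Sigma\Sigma^{\dagger}-\one=E^{\dagger}M^{-1}\left(M^{\dagger}+M+EE^{\dagger}\right)(M^{\dagger})^{-1}E=0\;.
\end{equation}
Now $\det P=p$ and $\det Q=q$, and $g$ has been chosen so that ${\rm tr}(PQ)=0$. Hence $(PQ)^{2}=(QP)^{2}=-pq\,\one$, $QPQ=-q\,{\rm adj}\,P$ and $PQP=-p\,{\rm adj}\,Q$, where adj denotes the adjugate. Block inversion gives, for $\lambda\Delta\neq0$,
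\begin{equation}
\Delta M^{-1}=\begin{pmatrix}
\lambda^{2}Q+\lambda^{4}q\,{\rm adj}\,P & \lambda\one-\lambda^{3}QP\\
-\lambda\one+\lambda^{3}PQ & \lambda^{2}P+\lambda^{4}p\,{\rm adj}\,Q
\end{pmatrix}.
\end{equation}
The elements of the products that we need are
\begin{equation}
\begin{aligned}
(QP)_{11}&=b-A\zeta\;, &\qquad (QP)_{12}&=-A(\rho-i\eta)\;,\\
(PQ)_{11}&=b-A\zeta^{*}\;, & (PQ)_{21}&=A(1-\rho-i\eta)\;.
\end{aligned}
\end{equation}
Deleting the second row and column of $\Delta M^{-1}$ and adding $\Delta\one$, we find $\Delta\Sigma=\widehat W$. This proves Eq.~(\ref{exact}), which is a polynomial identity and so holds for all $\lambda$.

For (2) we follow the phase of $pq$ as $k$ varies. One has ${\rm Im}\,p=-1/4$. Since $Q+\frac12\one$ is anti-Hermitian, $q=\det(-Q)$ is a product of two numbers with positive real parts. Neither $p$ nor $q$ can therefore be zero or negative, and the sum of principal values $\Theta(k)=\arg p+\arg q$ is continuous. As $k\to+\infty$ we have $\arg p\to0$, $4\,{\rm Re}\,q\sim-k^{3}$ and $4\,{\rm Im}\,q\sim-k^{2}$, so $\Theta\to-\pi$. At $k=0$ both $p$ and $q$ have positive real parts, which gives $|\Theta(0)|<\pi$. Moreover,
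\begin{equation}
4\,{\rm Re}(pq)\big|_{k=0}=A^{2}\left[(1+2\eta)^{2}+(1-2\rho)^{2}+4|\zeta|^{2}\right]>0\;,
\end{equation}
so in fact $|\Theta(0)|<\pi/2$. It follows that $\Theta$ takes every value in $(-\pi,-\pi/2]$ at some $k>0$. The value $-\pi/2$ gives Eq.~(\ref{keq}).

The same observation supplies matrices of order $2d$ for every even $d\geq4$. Choose $k$ with $\Theta(k)=-\pi+2\pi/d$. Then $\Delta=(1-w\lambda^{2})(1+w\lambda^{2})$ with $w=|pq|^{1/2}e^{i\pi/d}$. The roots of $z^{d}=-|w|^{d}$ form $d/2$ complex conjugate pairs, and $w$ and $-w$ lie in different pairs. Take one root $z$ from each of the remaining pairs, and let $s(\lambda)$ be the product of the corresponding factors $1-z\lambda^{2}$. Then $s\widehat W$ is a Wolfenstein polynomial of degree $d$, and
\begin{equation}
(s\widehat W)(s\widehat W)^{\dagger}=|s\Delta|^{2}\,\one=\left(1+|w|^{d}\lambda^{2d}\right)\one\;.
\end{equation}
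For odd $d\geq5$ we use the matrix of degree $d-1$, and for $d=3$ we use $V_{\rm W}$. The order $4\lfloor d/2\rfloor$ is thus attained in all cases.

Next we show that it cannot be exceeded. If $W^{(j)}$ is the highest nonzero coefficient of $W$, then $WW^{\dagger}$ contains the nonzero term $\lambda^{2j}W^{(j)}W^{(j)\dagger}$. Hence $n\leq2d$, which settles even $d$. For odd $d$, Eq.~(\ref{parity}) allows only the first row of $W^{(d)}$ to have nonzero elements in the last two columns. So there is a unit vector $u=(0,u_{2},u_{3})^{T}$ with $W^{(d)}u=0$, and $\|Wu\|^{2}$ has degree at most $2d-2$. If $n>2d-2$, this polynomial equals $1$. The vector polynomial $Wu$ is then bounded, and hence constant. But $W^{(1)}u=0$ gives $u_{2}=0$, and $W^{(2)}u=0$ then gives $Au_{3}=0$, a contradiction. This completes the proof of (A).

Property (4) follows in a similar way. If $WW^{\dagger}\propto\one$, the highest coefficient of $W$ is invertible, so the degree is even. It is at least three because the cubic terms of $W_{13}$ and $W_{31}$ cannot both vanish.

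To prove (B), write $WW^{\dagger}=\one+\lambda^{2d}K$ and $W^{\dagger}W=\one+\lambda^{2d}K'$ with constant matrices $K$ and $K'$. Evaluating $WW^{\dagger}W$ in two ways gives $KW=WK'$. At $\lambda=0$ this yields $K=K'$, so $K$ commutes with every $W^{(j)}$. The matrix $W^{(1)}$ has the distinct eigenvalues $\pm i$ and $0$, whence
\begin{equation}
K=\begin{pmatrix}\alpha&\beta&0\\-\beta&\alpha&0\\0&0&\gamma\end{pmatrix}.
\end{equation}
The $(1,3)$ and $(2,3)$ elements of $[K,W^{(2)}]=0$ read $A\beta=0$ and $A(\alpha-\gamma)=0$. Thus $K=\kappa\one$, and $\kappa>0$ since $K=W^{(d)}W^{(d)\dagger}\neq0$.

The bound on $\kappa$ is an instance of Bernstein's inequality \cite{RS}, and we include the short argument. Put $\kappa=r^{2d}$ with $r>0$, and
\begin{equation}
B(\lambda)=\prod_{j=1}^{d}\left(1+r\lambda\,e^{i(2j-1)\pi/2d}\right),\qquad
B'(0)=\frac{ir}{\sin(\pi/2d)}\;.
\end{equation}
All zeros of $B$ lie in the upper half of the complex $\lambda$ plane, and on the real axis $|B|^{2}=1+\kappa\lambda^{2d}\geq|W_{12}|^{2}$. By the maximum principle, $|W_{12}/B|\leq1$ in the closed lower half plane, including infinity. For $|c|>1$ the polynomial $W_{12}-cB$ therefore has degree $d$ and all its zeros in the open upper half plane. By the Gauss-Lucas theorem the zeros of its derivative lie there too, so $1-cB'(0)\neq0$. As this holds for all $|c|>1$, we get $|B'(0)|\geq1$, which is the inequality in Eq.~(\ref{B}).

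Let us now evaluate the two invariants for the unitary matrix $V=\widehat W/\sqrt{1+\kappa\lambda^{8}}$, with $k$ a root of Eq.~(\ref{keq}). Eqs.~(\ref{J}), (\ref{Z}) and (\ref{What}) give, without approximation,
\begin{equation}
Z=\frac{A^{2}\lambda^{6}(1-2\rho)}{1+\kappa\lambda^{8}}\;,\qquad
J=\frac{A^{2}\lambda^{6}\,{\rm Im}\left[(\rho+i\eta)(1-\rho+i\eta)\widehat W_{11}\widehat W_{33}\right]}{(1+\kappa\lambda^{8})^{2}}\;.
\label{ZJ}
\end{equation}
In the standard convention, Xing's formula for $Z$ has a relative correction of $O(\lambda^{2})$. Here the correction is of $O(\lambda^{8})$, and $V$ has symmetric moduli if and only if $\rho=1/2$. Expanding $J$, one finds
\begin{equation}
J=A^{2}\lambda^{6}\left\{\eta-\tfrac12\lambda^{2}\left[\eta-(1+k)(\rho-\rho^{2}-\eta^{2})\right]+O(\lambda^{4})\right\}.
\label{Jexp}
\end{equation}
Our parameters differ from the standard ones by corrections of $O(\lambda^{2})$, which are relative corrections in the case of $\lambda$ and $A$. As an illustration, take $\lambda=0.231$, $A^{2}=0.6$, $\rho=0.175$ and $\eta=0.345$. Then $k\approx0.670$ and $\kappa\approx0.53$, and substitution gives
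\begin{equation}
\begin{gathered}
|V_{12}|\approx0.2248\;,\quad|V_{23}|\approx0.0417\;,\quad|V_{13}|\approx0.00369\;,\quad|V_{31}|\approx0.00854\;,\\
J\approx3.07\times10^{-5}\;,\qquad Z\approx5.9\times10^{-5}\;.
\end{gathered}
\end{equation}
The four moduli and $J$ each lie within one standard deviation of the global-fit values \cite{PDG} quoted in Ref.~\cite{GX}. The normalization defect of $\widehat W$ is $\kappa\lambda^{8}\approx4\times10^{-6}$, and it cancels in every ratio of matrix elements. For comparison, the first row of the quintic matrix has the defect $[\frac18+A^{2}(\rho^{2}+\eta^{2})]\lambda^{6}\approx3\times10^{-5}$.

Optimality has a price. The diagonal elements of $\widehat W$ are complex at $O(\lambda^{2})$, and by Eq.~(\ref{Jexp}) the $CP$-conserving limit is displaced from $\eta=0$ by a term of $O(\lambda^{2})$. Complex coefficients cannot be avoided at order $2d$, even for $\eta=0$. Indeed, a real solution of Eq.~(\ref{B}) would have $(\det W)^{2}=(1+\kappa\lambda^{2d})^{3}$, whose zeros have odd multiplicity. Statement (C) shows, however, that at higher degree all departures from the standard convention, apart from an overall phase, can be moved beyond any given order. We prove it in three steps.

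\emph{Step 1: $U$ as a product of rotations.} We work modulo $\lambda^{\ell}$. Let ${\cal K}$ and ${\cal P}$ be the spaces of traceless anti-Hermitian matrices that commute and anticommute with $S$, respectively. Then
\begin{equation}
\mathfrak g=\lambda{\cal P}\oplus\lambda^{2}{\cal K}\oplus\lambda^{3}{\cal P}\oplus\cdots
\end{equation}
is a finite-dimensional nilpotent Lie algebra, and the logarithm gives global coordinates on the group $G=\exp\mathfrak g$. Any series $F$ that obeys Eq.~(\ref{parity}) and has $FF^{\dagger}\propto\one$ defines an element $[F]=F/(\det F)^{1/N}$ of $G$.

The space ${\cal P}+[{\cal P},{\cal P}]$ is a nonzero ideal of the simple algebra $su(N)$, so $[{\cal P},{\cal P}]={\cal K}$. Commutation with $iS$ is invertible on ${\cal P}$, so $[{\cal K},{\cal P}]={\cal P}$. Hence $\lambda{\cal P}$ generates $\mathfrak g$. Furthermore, ${\cal P}$ is spanned by the matrices
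\begin{equation}
Y=ef^{\dagger}-fe^{\dagger}\;,\qquad Se=-e\;,\quad Sf=f\;,\quad\|e\|=\|f\|=1\;.
\end{equation}

We now use the argument behind Chow's theorem \cite{Chow}. Let $H$ be the subgroup generated by all $\exp(t\lambda Y)$ with $t$ real. The span of the elements $h\lambda Yh^{-1}$, $h\in H$, is stable under conjugation by $H$, and hence under commutation with every $\lambda Y$. It therefore equals $\mathfrak g$. Select a basis $h_{i}\lambda Y_{i}h_{i}^{-1}$ from these elements. The product $\prod_{i}h_{i}\exp(\sigma_{i}\lambda Y_{i})h_{i}^{-1}$ is a local diffeomorphism at $\sigma=0$. So $H$ contains a neighbourhood of the identity, and $H=G$ because $G$ is connected. Multiply this product by $[U]\in H$, write everything as a product of rotations, and regard all the angles as variables. After relabelling we obtain a map
\begin{equation}
\Phi(t)=\prod_{i=1}^{L}\exp(t_{i}\lambda Y_{i})
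\end{equation}
and a point $t^{0}$ at which $\Phi(t^{0})=[U]$ and the differential of $\Phi$ is surjective. Fix $T>\max_{i}|t^{0}_{i}|$ and set $C=L(T+1)$. None of these data depends on $d$.

\emph{Step 2: polynomial rotations.} For even $d$ and $j=1,\dots,d/2$, put
\begin{equation}
r=C\sin\frac{\pi}{2d}\;,\quad\theta_{j}=\frac{(2j-1)\pi}{d}\;,\quad w_{j}=r^{2}e^{i\theta_{j}}\;,\quad v_{j}=2r\cos\frac{\theta_{j}}{2}\;.
\end{equation}
Then
\begin{equation}
\prod_{j}\left|1+w_{j}\lambda^{2}\right|^{2}=1+(r\lambda)^{2d}\;,\qquad\sum_{j}v_{j}=C\;.
\label{prod}
\end{equation}
For real $v$ with $|v|\leq v_{j}$, define $a$ by $|a|=r^{2}$, ${\rm Re}\,a={\rm Re}\,w_{j}-v^{2}/2$ and ${\rm Im}\,a\geq0$. This is possible because $v_{j}^{2}=2({\rm Re}\,w_{j}+r^{2})$, and $a$ is continuous in $v$. Consider the quadratic factor, of the Blaschke-Potapov type \cite{Pot},
\begin{equation}
F_{j}(v,Y)=\one+v\lambda Y+\lambda^{2}\left[a\,ee^{\dagger}+a^{*}ff^{\dagger}+w_{j}\left(\one-ee^{\dagger}-ff^{\dagger}\right)\right].
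\end{equation}
It obeys Eq.~(\ref{parity}). Since $|1+a\lambda^{2}|^{2}+v^{2}\lambda^{2}=|1+w_{j}\lambda^{2}|^{2}$, it also satisfies $F_{j}F_{j}^{\dagger}=|1+w_{j}\lambda^{2}|^{2}\,\one$.

For large $d$ all $v_{j}$ are at most $1$. We can then split the indices $j$ into $L$ consecutive blocks $I_{i}$ with sums $T_{i}=\sum_{j\in I_{i}}v_{j}\geq T$: close each of the first $L-1$ blocks as soon as its sum reaches $T$, and use Eq.~(\ref{prod}) for the last. For $|t_{i}|\leq T$ define
\begin{equation}
W_{t}=\prod_{i=1}^{L}\;\prod_{j\in I_{i}}F_{j}\!\left(\frac{t_{i}v_{j}}{T_{i}},\,Y_{i}\right).
\end{equation}
For every such $t$ this matrix has degree $d$ and satisfies Eq.~(\ref{parity}) and the second relation in Eq.~(\ref{C}).

\emph{Step 3: matching.} Modulo $\lambda^{\ell}$, the coefficients of $F_{j}(v,Y)-\exp(v\lambda Y)$ are $O(d^{-2})$. There are $d/2$ factors, and their values of $|v|$ add up to at most $LT$. Hence $[W_{t}]=\Phi(t)+O(1/d)$, uniformly in $t$.

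By Step 1 and the implicit function theorem, there is a closed ball centred at $[U]$, in logarithmic coordinates, on which one can continuously choose $t(y)$ with $\Phi(t(y))=y$ and $|t_{i}(y)|\leq T$. For large $d$ the continuous map
\begin{equation}
y\;\longmapsto\;[U]+y-[W_{t(y)}]
\end{equation}
sends this ball into itself. By Brouwer's theorem it has a fixed point, at which $[W_{t(y)}]=[U]$. Thus $W=W_{t(y)}$ is a scalar multiple of $U$ modulo $\lambda^{\ell}$. Once $2d\geq\ell$, the scalar has unit modulus to this accuracy, and (C) is proved.

Note that (C) is an existence statement: we have not estimated $C$ or the degree from which it applies. If $U$ is the standard parametrization \cite{BLO} and $\ell\geq4$, it yields Wolfenstein polynomials of order $2d$ whose moduli, $J$ and $Z$ agree with the standard ones up to terms of $O(\lambda^{\ell})$. Together with (B), it shows that the smallest possible coefficient in Eq.~(\ref{B}) is
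\begin{equation}
\kappa_{\min}=d^{-2d}\,e^{O(d)}\;.
\end{equation}

In summary, the best unitarity order of a Wolfenstein polynomial of degree $d$ is $4\lfloor d/2\rfloor$, about twice what truncation provides. At even degree, reaching this order forces all unitarity triangles to close exactly. The quartic matrix in Eq.~(\ref{What}) is the simplest case. It is unitary up to a common factor $1+\kappa\lambda^{8}$, it accommodates the present data, and it turns the approximate formula for the off-diagonal asymmetry into the exact relation in Eq.~(\ref{ZJ}). At large even degree the same doubling holds for any number of families, with a violation that falls as $({\rm const}\cdot\lambda/d)^{2d}$.

\end{document}
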